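\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Global Solvability for Prescribed Ricci Curvature]{Global Solvability for Prescribed Ricci Curvature on Manifolds with Boundary}
\author{Claude}
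\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of DeTurck, a nondegenerate symmetric tensor is locally a Ricci tensor. We prove global versions of this theorem on compact manifolds with boundary, of dimension at least three, with no assumption of symmetry, smallness or curvature. Every positive definite tensor $T$ on such a manifold, and every nondegenerate tensor $T$ on a ball, satisfies $\Ric_g=cT$ for a Riemannian metric $g$ and a function $c$ arbitrarily close to one. An explicit example on the ball shows that $c$ cannot always be constant. We obtain $c=1$ when $T$ has a suitable foliation by geodesics; in particular, every nonzero multiple of a simple metric is a Ricci tensor. The solutions are perturbations of families of Kasner-type metrics, and the required foliations are produced by shearing and averaging.
\end{abstract}

\maketitle

\section{Introduction}

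\subsection{Background}
Throughout, $M$ is a compact connected manifold with nonempty boundary, of dimension $n\geq3$, and tensors are smooth up to the boundary. We ask which symmetric tensors $T$ are Ricci tensors, that is, for which $T$ the equation
\begin{equation}\label{eq:main}
\Ric_g=T
\end{equation}
is solved by a Riemannian metric $g$ on all of $M$.

DeTurck \cite{DeT81} proved that \eqref{eq:main} can be solved near any point at which $T$ is nondegenerate. On closed manifolds there are global obstructions: by DeTurck--Koiso \cite{DK84} and Hamilton \cite{Ham84}, a sufficiently large multiple of a positive definite tensor is never a Ricci tensor. Outside K\"ahler geometry \cite{Yau78}, global solutions have mainly been found in two ways. One is to perturb a special metric, as in \cite{Ham84,DH01}. The other is to impose a large symmetry group, as in the work of Cao--DeTurck \cite{CD94} and, on manifolds with boundary, of Pulemotov \cite{Pul16}. Pulemotov \cite{Pul13} also studied \eqref{eq:main} near the boundary. See \cite[Ch.~5]{Bes87} for an introduction to the problem.

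Our starting point is the work of Leder \cite{Led25}, who determined solvability and uniqueness conditions for the linearization of \eqref{eq:main} at an arbitrary metric on $M$, with vanishing Cauchy data, as a step toward the nonlinear problem. Here we treat the nonlinear equation itself, for large data and without prescribing boundary values. The difficulty is that a general $T$ comes with no metric at which to linearize, so most of the work goes into constructing one.

\subsection{Main results}\label{sec:results}
A nondegenerate $T$ admits a $T$-orthogonal splitting $TM=E^+\oplus E^-$ into subbundles on which it is positive and negative definite. These are unique up to isomorphism.

\begin{theorem}[Solvability up to a conformal factor]\label{thm:conformal}
Let $T$ be a nondegenerate symmetric tensor on $M$ satisfying one of the following:
\begin{enumerate}[label=(\alph*)]
\item $T$ is definite, and $M$ is orientable in the case $n=3$, $T<0$;
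\item $T$ is indefinite, and one of $E^\pm$ has rank at least two and a nowhere vanishing section.
\end{enumerate}
Then for every $\delta>0$ and $\lambda\in\bbR$ there are a Riemannian metric $g$ on $M$ and a function $c\in C^\infty(M)$ such that
\[
\Ric_g=c\,T+\lambda g,\qquad |c-1|<\delta .
\]
\end{theorem}

The case of main interest is $\lambda=0$. The hypotheses are purely topological. They hold for every positive definite tensor on every $M$, and for every nondegenerate tensor on a ball. Thus all but one of the $n(n+1)/2$ equations in \eqref{eq:main} can be solved exactly, and the last one to any accuracy. In particular, every conformal class of Riemannian metrics on $M$ contains Ricci tensors, and we have:

\begin{corollary}[Density]\label{cor:density}
Every continuous positive semidefinite tensor on $M$ is a uniform limit of Ricci tensors. So is every continuous negative semidefinite tensor, if $n\geq4$ or $M$ is orientable.
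\end{corollary}

The factor $c$ cannot be removed from Theorem~\ref{thm:conformal}. The literal global version of DeTurck's theorem is false, even on a ball and up to a constant.

\begin{theorem}[An obstruction]\label{thm:obstruction}
On the closed $n$-ball there is a nondegenerate symmetric tensor $T$ such that $\kappa T$ is not the Ricci tensor of a Riemannian metric for any constant $\kappa\neq0$.
\end{theorem}

There is, however, a geometric condition under which $c=1$. To state it, we regard $T$ as a pseudo-Riemannian metric, with Levi-Civita connection $\nabla^T$. We also regard $M$ as a compact domain in a manifold without boundary. ``Near'' a compact set means on some open neighborhood of it.

\begin{definition}
A vector field $V$ on $M$ is \emph{nontrapping} if $Vf>0$ for some $f\in C^\infty(M)$. It is \emph{admissible} for $T$ if it is nontrapping, $T(V,V)$ vanishes nowhere and, in the case $n=3$, $T(V,V)<0$, the bundle $TM/\bbR V$ has a line subbundle. It is a \emph{unit geodesic field} of $T$ if $\nabla^T_VV=0$ and $T(V,V)=\pm1$.
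\end{definition}

\begin{theorem}[Exact solvability]\label{thm:exact}
Let $T$ be a nondegenerate symmetric tensor which has, near $M$, a unit geodesic field that is admissible on $M$. Then for every $\lambda\in\bbR$ there is a Riemannian metric $g$ on $M$ with $\Ric_g=T+\lambda g$.
\end{theorem}

For example, a Riemannian metric is a Ricci tensor on $M$ as soon as the eikonal equation $|df|=1$ has a smooth solution near $M$. Recall that a compact Riemannian manifold is \emph{simple} if it is simply connected, has strictly convex boundary, and has no conjugate points \cite{PSU23}.

\begin{corollary}\label{cor:simple}
Let $h$ be a Riemannian metric and $\kappa\neq0$ a constant. Then $\kappa h$ is a Ricci tensor on $M$ in each of the following cases:
\begin{enumerate}
\item $(M,h)$ is simple;
\item $M$ is a domain in a complete simply connected manifold $(X,h)$ without conjugate points;
\item $M$ is a domain in a closed connected manifold $(X,h)$, disjoint from the cut locus of a point $p$ and from one minimizing segment joining $p$ to that cut locus.
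\end{enumerate}
\end{corollary}

The domains in (3) exhaust an open subset of $X$ of full measure, although for large $\kappa$ there is no solution on $X$ itself.

Theorem~\ref{thm:conformal} is reduced to Theorem~\ref{thm:exact} by the following result.

\begin{theorem}[Geodesic foliations in a conformal class]\label{thm:foliation}
Let $T$ be nondegenerate and let $V$ be nontrapping on $M$, with $T(V,V)=\pm1$. Then there are a function $c$ and a vector field $V'$ near $M$, uniformly as close as we wish to $1$ and $V$ on $M$, such that $V'$ is a unit geodesic field of $cT$.
\end{theorem}

\textbf{The method.} We seek metrics for which the orbits of $V$ are very short compared with the transverse directions. In the limit, \eqref{eq:main} becomes a system of ordinary differential equations along the orbits, solved by Kasner-type metrics, together with a constraint equation on the orbit space. The Bianchi identity reduces to the requirement that the orbits be geodesics of $T$. This ansatz is a Riemannian counterpart of the velocity-dominated expansions of general relativity \cite{ELS72,AR01}. We pass to an exact solution using DeTurck's device for breaking the gauge invariance \cite{DeT81,Bes87} and a Carleman estimate \cite[Ch.~VIII]{Hor63} that is uniform in the limit. The oscillatory constructions used along the way are in the spirit of the Nash--Kuiper corrugations and of convex integration \cite{Gro86}. The proof of Theorem~\ref{thm:foliation} also uses the description of geodesic foliations by invariant $1$-forms (cf.~\cite{Sul78}) and the one-dimensional cell problem of homogenization theory \cite{LPV87}.

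\subsection{Outlook and future directions}
The tensor in Theorem~\ref{thm:obstruction} is indefinite. We do not know whether one can take $c=1$ for every \emph{definite} $T$. Our metrics are highly anisotropic, and we do not control their boundary values. It would be interesting to determine which Cauchy data occur, and to compute the cohomology of \cite{Led25} at these metrics.

\subsection{Structure of the paper}
Section~\ref{sec:nontrapping} develops the tools for working with nontrapping fields and constructs admissible ones. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}, and Section~\ref{sec:foliation} proves Theorem~\ref{thm:foliation}; these two sections are independent of each other. The remaining results are proved in Section~\ref{sec:proofs}.

\section{Nontrapping vector fields}\label{sec:nontrapping}

\subsection{Tubes and basic tensors}
Let $K$ be a compact subset of an $n$-manifold $\Omega$ without boundary, and let $V$ be a vector field with $Vf>0$ on $\Omega$. Write $\phi_\sigma$ for its local flow and $Q=T\Omega/\bbR V$. We identify sections of $Q^*$ with $1$-forms annihilating $V$, and call them \emph{horizontal}. A section of a tensor bundle of $Q$ is \emph{basic} if it is invariant under the flow. In coordinates $(t,y)$ with $V=\partial_t$, a basic tensor is a tensor in the $y$ variables that does not depend on $t$. In particular, the divergence of a basic tensor with respect to a basic metric is well defined and basic.

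A \emph{tube} is a compact set
\[
U=\{\phi_\sigma(y): y\in D,\ \sigma_-(y)\leq\sigma\leq\sigma_+(y)\}\subset\Omega,
\]
where $D$ is a closed coordinate disc in a level set of $f$ and $\sigma_-<0<\sigma_+$ are smooth. Its \emph{ends} are the two sets $\{\sigma=\sigma_\pm(y)\}$. A tensor compactly supported in the interior of $D$ will be extended invariantly to $U$, and by zero outside $U$. The extension is smooth and basic away from the ends. A \emph{cutoff} of $U$ is a function of this kind with values in $[0,1]$.

The orbit space of $V$ need not be Hausdorff. The next lemma is our substitute for a global cross-section.

\begin{lemma}\label{lem:tubes}
There are tubes $U_1,\dots,U_r$, with discs $D_j$ and cutoffs $\chi_j$, with the following properties. If $\Omega_j$ denotes the complement in $\Omega$ of the ends of $U_1,\dots,U_j$, then
\[
U_j\subset\Omega_{j-1},\qquad K\subset\Omega_r,\qquad \prod_{j=1}^r(1-\chi_j)=0\ \text{ near }K.
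\]
\end{lemma}

\begin{proof}
Let $\varrho:\Omega\to[0,\infty)$ be smooth, proper and zero on $K$. The orbit through $p\in K$ leaves the compact set $\{\varrho\leq2\}$ in both directions, because $Vf$ has a positive lower bound there. By Sard's theorem, $\varrho$ restricted to this orbit has a regular value in $(1,2)$. For all $\ell$ in an interval around this value, the first forward and backward hitting times of $\{\varrho=\ell\}$ are smooth on a small disc through $p$. They define a tube contained in $\{\varrho\leq\ell\}$ with ends in $\{\varrho=\ell\}$. Choose a cutoff equal to one near $p$ on the disc. It equals one on a neighborhood of $p$ in $\Omega$ that does not depend on $\ell$. Cover $K$ by finitely many of these neighborhoods, choose distinct levels for the corresponding tubes, and number the tubes in order of decreasing level.
\end{proof}

The point of the ordering is that an object modified in $U_1,\dots,U_{j-1}$ is still smooth on all of $U_j$. Moreover, each $\chi_i$ with $i<j$ is constant along each orbit segment of $U_j$.

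\begin{lemma}\label{lem:basic}
The following hold near $K$.
\begin{enumerate}[label=(\alph*)]
\item The functions $\tilde\chi_j=\chi_j\prod_{i<j}(1-\chi_i)$ are cutoffs of the $U_j$, and $\sum_j\tilde\chi_j=1$.
\item Every inhomogeneous linear ordinary differential equation along the orbits, with smooth coefficients and invertible leading coefficient, has a smooth solution. In particular, there is a function $t$ with $Vt=1$.
\item There are finitely many basic functions whose differentials span $Q^*$. Every horizontal form is a finite sum of terms $a\,dx$, where $x$ is basic and $dx\wedge dy\neq0$ on $\supp a$ for some basic function $y$.
\item If an open $\mathrm{GL}(n-1)$-invariant condition on tensors of $Q$ is satisfied by a smooth section over $\Omega$, it is satisfied by a basic section.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the preceding remark. For (b), solve the equation on each tube with zero Cauchy data on $D_j$, multiply by $\tilde\chi_j$, and add. For (c), multiply the coordinates of $D_j$ by a cutoff equal to one near $\supp\chi_j$, and use (a) and $n-1\geq2$. For (d), start with the given section $S_0$ and define $S_j$ on $\Omega_j$ by
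\[
S_j(\phi_\sigma y)=(\phi_{\chi_j(y)\sigma})_*\,S_{j-1}(\phi_{(1-\chi_j(y))\sigma}\,y),\qquad y\in D_j,
\]
in $U_j$, and by $S_j=S_{j-1}$ elsewhere. This preserves the condition. It makes $S_j$ invariant where $\chi_j=1$, and changes nothing on orbit segments along which $S_{j-1}$ is already invariant. Hence $S_r$ is basic near $K$.
\end{proof}

\subsection{Existence of admissible fields}
We use two classical results on connected open manifolds. By Phillips \cite{Phi67}, every nowhere vanishing $1$-form is homotopic, through such forms, to an exact one. By Whitehead \cite{Whi61}, every orientable open $3$-manifold immerses in $\bbR^3$.

\begin{proposition}\label{prop:admissible}
Under either hypothesis of Theorem~\ref{thm:conformal}, $T$ has an admissible vector field.
\end{proposition}

\begin{proof}
In case (a), take the gradient of a function without critical points. If $n=3$ and $M$ is orientable, pull back instead a constant field by an immersion into $\bbR^3$, so that $Q$ is trivial.

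In case (b), it suffices to find a nontrapping field with the sign of the distinguished subbundle. Indeed, for $n=3$ its orthogonal complement then has signature $(1,1)$, and so has a line subbundle. Changing the sign of $T$, assume that the distinguished subbundle is $E^+$. Write $V=V^++V^-$, measure lengths with the Riemannian metric $T|_{E^+}\oplus(-T|_{E^-})$, and put $\Theta(V)=|V^-|^2/|V^+|^2$. Then $T(V,V)>0$ means $\Theta(V)<1$.

\emph{Claim.} If there is a nontrapping field with $\Theta<1$, there is one with $\Theta\leq\frac14$.

Normalize $|V|=1$, and let $a_0>0$ be small. Cover $M$ by small coordinate balls, with multiplicity bounded in terms of $n$. Choose functions $0\leq a\leq a_0$ compactly supported in them, such that at each point of $M$ one of these equals $a_0$. On each ball choose a function $\tau$ with $|\nabla\tau-V|<\frac1{10}$ and a unit section $Y_0$ of $E^+$ orthogonal to $V^+$. We treat the balls in turn, denoting the current field by $V$. Let $Y$ be the component of $Y_0$ orthogonal to $V^+$, rescaled to length $|V^+|$, and set, in coordinates,
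\[
\Phi(p)=p+\frac{a\sin\theta\,Y+\frac18a^2\sin2\theta\,V^-}{N\,V\tau},\qquad\theta=N\tau .
\]
For large $N$ this is a compactly supported diffeomorphism, so $\Phi_*V$ is nontrapping, and
\[
d\Phi(V)=V+a\cos\theta\,Y+\tfrac14a^2\cos2\theta\,V^-+O(N^{-1}).
\]
Replacing $V$ by $\Phi_*V$ changes it by $O(a_0)$ in the ball. So if $a_0$ is small in terms of $n$ alone, then $V\tau\geq\frac12$ and $Y$ is defined throughout the process. Up to an error $O(N^{-1})$, each step multiplies $\Theta$ by
\[
\frac{(1+\frac14a^2\cos2\theta)^2}{1+a^2\cos^2\theta}=1-\tfrac12a^2+O(a^4).
\]
After all the balls have been treated, $\max_M\Theta$ has decreased by a factor depending only on $n$. Repeating this proves the claim.

By Phillips' theorem, the given section $W$ of $E^+$ is homotopic through nowhere vanishing fields to a gradient $\nabla f$. Lift the homotopy to automorphisms $A_\sigma$ of $TM$, $0\leq\sigma\leq1$, with $A_0=\id$ and $A_1\nabla f=W$. Put $T_\sigma=T(A_\sigma\cdot,A_\sigma\cdot)$, with the splitting $A_\sigma^{-1}E^\pm$. The field $\nabla f$ is nontrapping and positive for $T_1$. By compactness there is $\eta>0$ such that any vector with $\Theta\leq\frac14$ for $T_\sigma$ is positive for $T_{\sigma'}$ when $|\sigma-\sigma'|\leq\eta$. Finitely many applications of the claim give a nontrapping field that is positive for $T_0=T$.
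\end{proof}

\section{Ricci curvature along a geodesic foliation}\label{sec:exact}

If $T(V,V)$ is constant and $\alpha=T(V,\cdot)$, then
\begin{equation}\label{eq:geodesic}
T(\nabla^T_VV,\cdot)=i_Vd\alpha=\calL_V\alpha .
\end{equation}
In this section $T$ and $V$ are as in Theorem~\ref{thm:exact}, and $s=T(V,V)=\pm1$. Fix a compact neighborhood $K$ of $M$ near which the hypotheses still hold, and a function $t$ with $Vt=1$ near $K$. By \eqref{eq:geodesic}, the $1$-form
\[
m_T:=T(V,\cdot)-s\,dt
\]
is basic.

\subsection{Kasner data and the constraint equation}
A \emph{Kasner datum} is a pair $(\gamma,\Pi)$, consisting of a basic metric on $Q$ and a basic $\gamma$-symmetric endomorphism of $Q$, such that
\[
\rho(\Pi)^2:=s\Big(\frac{(\tr\Pi)^2}{n-2}-\tr\Pi^2\Big)>0 .
\]
We take $\rho>0$, and define the \emph{momentum} of the datum to be the basic $1$-form
\[
\mu(\gamma,\Pi)=\rho(\Pi)^{-1}\dv_\gamma\Pi,
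\]
where
\begin{equation}\label{eq:div}
(\dv_\gamma\Pi)_i=\frac{\partial_j(\sqrt{\det\gamma}\,\Pi^j_i)}{\sqrt{\det\gamma}}-\frac12\tr(\Pi\,\gamma^{-1}\partial_i\gamma).
\end{equation}

Kasner data exist near $K$. By Lemma~\ref{lem:basic}(d), it suffices to find a pair that is not necessarily basic. For $s=1$ take $\Pi=\id$. For $s=-1$ take $\Pi$ traceless and nowhere zero. When $n\geq4$, a generic traceless symmetric $\Pi$ will do, since these form a bundle of rank $\frac12n(n-1)-1>n$. When $n=3$, take the reflection in a line subbundle.

The constraint equation that we need to solve is $\mu(\gamma,\Pi)=m_T$. We first solve it approximately.

\begin{lemma}\label{lem:momentum}
Let $(\gamma,\Pi)$ be a Kasner datum on a disc $D\subset\bbR^{n-1}$, and let $m$ be a $1$-form compactly supported in its interior. Then the datum can be changed on a compact subset of the interior so that its momentum changes by $m+e$, with $e$ arbitrarily small in $C^1$.
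\end{lemma}

\begin{proof}
Treating the components of $m$ successively, we may assume that $m=a\,dx$ with $x$ a coordinate. Write $\mu=\mu(\gamma,\Pi)$, and let $\zeta$ be compactly supported in the interior and equal to one on $\supp a$. By \eqref{eq:div}, for any function $b$ and any datum $(\gamma,\Pi')$,
\[
\mu(e^{2b}\gamma,e^{-(n-1)b}\Pi')=\rho(\Pi')^{-1}\big(\dv_\gamma\Pi'-(\tr\Pi')\,db\big).
\]
For small $\nu>0$ put $\theta=x/\nu^2$ and
\[
b=\nu b_1(y)\sin\theta,\qquad \Pi'=\Pi+\sum_{j=1}^4\nu^j\Pi_j(y,\theta),
\]
with $\Pi_j$ symmetric and $2\pi$-periodic in $\theta$. We choose these, and $1$-forms $m_1(y),m_2(y)$, so that
\begin{equation}\label{eq:wkb}
\dv_\gamma\Pi'-(\tr\Pi')\,db=\rho(\Pi')\big(\mu+a\,dx+\nu m_1+\nu^2m_2+\nu^3r(y,\theta,\nu)\big)
\end{equation}
with $r$ smooth up to $\nu=0$. Differentiation in $\theta$ contributes $\nu^{-2}dx\circ\partial_\theta\Pi'$ to the divergence. The terms of order $\nu^{-1}$ therefore cancel if
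\[
\Pi_1=b_1(\tr\Pi)\sin\theta\,\id+\zeta\cos\theta\,E,
\]
where $E$ is the orthogonal projection onto $\ker dx$. At order $\nu^0$ we need
\[
dx\circ\partial_\theta\Pi_2=\big(\rho(\Pi)a+b_1\cos\theta\,\tr\Pi_1\big)dx .
\]
Since $\tr E=n-2$, the right side has mean zero in $\theta$ if $b_1=-2\rho(\Pi)a/(n-2)$. The map $S\mapsto dx\circ S$ from symmetric endomorphisms to covectors is onto, so we obtain $\Pi_2$ by applying a right inverse and integrating in $\theta$. At order $\nu^j$, for $j=1,2$, the equation has the form $dx\circ\partial_\theta\Pi_{j+2}=\rho(\Pi)m_j+F_j$, where $F_j(y,\theta)$ is already determined. Choose $m_j$ to cancel the mean of $F_j$, and solve in the same way. All corrections are supported in $\supp\zeta$. This gives \eqref{eq:wkb}, and $e=\nu m_1+\nu^2m_2+\nu^3r(y,x/\nu^2,\nu)$ is $O(\nu)$ in $C^1$.
\end{proof}

The error $e$ is absorbed by moving the geodesic foliation.

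\begin{proposition}\label{prop:constraint}
There are an embedding $\Phi$ of a neighborhood of $K$, arbitrarily $C^1$-close to the identity, and a Kasner datum near $K$, such that $V$ is a unit geodesic field of $\Phi^*T$ and $\mu(\gamma,\Pi)=m_{\Phi^*T}$.
\end{proposition}

\begin{proof}
Consider first a tube $U$ with disc $D$, and a $C^1$-small $1$-form $e$ compactly supported in the interior of $D$. Since $T$ is nondegenerate and $V$ is transverse to $D$, the implicit function theorem gives a vector field $V_e$ along $D$, $C^1$-close to $V$ and equal to it where $e=0$, with
\[
T(V_e,V_e)=s,\qquad T(V_e,\cdot)|_{TD}=T(V,\cdot)|_{TD}+e .
\]
Define $\Phi_e(\phi_\sigma y)=\exp^T_y(\sigma V_e(y))$ on $U$, and $\Phi_e=\id$ elsewhere. Away from the ends, $\Phi_e$ is smooth and $C^1$-close to the identity, and $V$ is a unit geodesic field of $\Phi_e^*T$. The basic forms $m_{\Phi_e^*T}$ and $m_T+e$ agree on $D$, hence on $U$.

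Now take any Kasner datum on a neighborhood $\Omega$ of $K$, put $m=m_T-\mu(\gamma,\Pi)$, and apply Lemma~\ref{lem:tubes}. For $j=1,\dots,r$, use Lemma~\ref{lem:momentum} on $D_j$ to change the momentum of the current datum by $\tilde\chi_jm+e_j$. Then pull back the current tensor by $\Phi_{e_j}$, which changes $m_T$ by $e_j$. This is possible because the current datum and tensor are smooth on $\Omega_{j-1}\supset U_j$. The $j$th step subtracts $\tilde\chi_jm$ from $m_T-\mu$, so at the end this difference vanishes near $K$. Take $\Phi=\Phi_{e_1}\circ\dots\circ\Phi_{e_r}$.
\end{proof}

For the rest of the section we write $T$ for $\Phi^*T$, so that $\mu(\gamma,\Pi)=m_T$ near $K$.

\subsection{Approximate solutions}
Fix a finite atlas of charts $(t,y)$ with $V=\partial_t$. For $0<\eps\leq1$, we call $(t,z)$ with $z=y/\eps$ the \emph{scaled coordinates}. Their transition maps have derivatives bounded uniformly in $\eps$. For a tensor $w$, let $\|w\|_j$ be the largest $C^{0,1/2}$ norm, in scaled coordinates, of its components and of their derivatives of order at most $j$. A family of tensors is \emph{bounded} if each of these norms is bounded as $\eps\to0$. Constants denoted by $C$ do not depend on $\eps$.

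\begin{proposition}\label{prop:approximate}
For small $\eps$ there are Riemannian metrics $g_\eps$ on a fixed neighborhood of $K$ such that $g_\eps$ and $g_\eps^{-1}$ are bounded and
\[
\|\Ric_{g_\eps}-T\|_0\leq C\eps^3 .
\]
\end{proposition}

\begin{proof}
Consider $g=L^2dt^2+\eps^{-2}h$, where $L>0$ and $h$ is a metric on $Q$. The level sets of $t$ have shape operator $A=\frac1{2L}h^{-1}\partial_th$. In the coordinates $(t,y)$, the Gauss, Codazzi and Riccati equations give
\begin{equation}\label{eq:ricci}
\begin{aligned}
\Ric_{ij}&=\eps^{-2}\mathcal E(h)_{ij}+(\Ric_h-L^{-1}\Hess_hL)_{ij},\\
\Ric_{ti}&=L\,\dv_h(A-(\tr A)\id)_i,\\
\Ric_{tt}&=-L\,\partial_t\tr A-L^2\tr A^2-\eps^2L\,\tr_h\Hess_hL,
\end{aligned}
\end{equation}
where $\mathcal E(h)=-h\,(L^{-1}\partial_tA+(\tr A)A)$. Put $\rho=\rho(\Pi)$ and
\[
k=\frac1\rho\Big(\Pi-\frac{\tr\Pi}{n-2}\id\Big),\qquad h=\gamma\,e^{2tk},\qquad L=\rho^{-1}e^{t\tr k}.
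\]
Then $k-(\tr k)\id=\Pi/\rho$, $(\tr k)^2-\tr k^2=s$ and $A=k/L$. It follows that $\mathcal E(h)=0$ and $\Ric_{tt}=s+O(\eps^2)$. Next,
\[
A-(\tr A)\id=e^{-t\tr k}\Pi,\qquad\sqrt{\det h}=e^{t\tr k}\sqrt{\det\gamma},
\]
and, since $\Pi$ commutes with $k$,
\[
\tr(\Pi h^{-1}\partial_ih)-\tr(\Pi\gamma^{-1}\partial_i\gamma)=2t\tr(\Pi\,\partial_ik)=t\rho\,\partial_i\big(\tr k^2-(\tr k)^2\big)=0 .
\]
By \eqref{eq:div}, therefore, $\Ric_{ti}=\mu(\gamma,\Pi)_i=T_{ti}$.

We make two corrections. First, keep $L$ and replace $h$ by $h+\eps^2h_1$, where
\[
(D\mathcal E(h)h_1)_{ij}=T_{ij}-(\Ric_h-L^{-1}\Hess_hL)_{ij}.
\]
This is a linear ordinary differential equation along the orbits with leading term $-\frac1{2L^2}\partial_t^2h_1$, so it is solvable by Lemma~\ref{lem:basic}(b). By \eqref{eq:ricci}, the new metric has Ricci tensor $T+\eps^2S+O(\eps^4)$ for some tensor $S$, with all derivatives in the unscaled coordinates.

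Second, solve $2s\,V\varphi=-S(V,V)$, and let $g_\eps$ be the pullback of this metric by the time-$\eps^2$ flow of $\varphi V$. This replaces $S$ by $S+\calL_{\varphi V}T$, which vanishes on $(V,V)$. Thus $\Ric_{g_\eps}-T$ has $tt$-component $O(\eps^4)$, and its other components are $O(\eps^2)$. In scaled coordinates each transverse index contributes a factor $\eps$, which gives the estimate. The flow of $\varphi V$ preserves the coordinates $y$, so $g_\eps$ and $g_\eps^{-1}$ are bounded.
\end{proof}

\subsection{A uniform right inverse}
Fix open sets $K\subset O\Subset O'$, relatively compact in the domain of $g_\eps$, and let $\nabla$ be the connection of $g_\eps$.

\begin{lemma}\label{lem:inverse}
Let $P=\frac12\nabla^*\nabla+P_1$ act on symmetric tensors, where $P_1$ is a first-order operator with bounded coefficients. Then there is a linear map $R:C^{0,1/2}(O')\to C^{2,1/2}(O)$ with $PRF=F$ on $O$ and $\|RF\|_2\leq C\|F\|_0$.
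\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:carleman}
\|v\|_{L^2}\leq C\|P^*v\|_{L^2},\qquad v\in C_c^\infty(O'),
\end{equation}
where $C$ depends on $P_1$ only through bounds for its coefficients. This is the standard Carleman argument. We recall it to display the uniformity, which comes from the facts that $t$ and its derivatives are bounded and that $|dt|$ is bounded below. Adding a constant, assume $t\geq0$. Let $\varphi=e^{\kappa t}$, $\Delta=-\nabla^*\nabla$ and $u=e^{\Lambda\varphi}v$. Then $e^{\Lambda\varphi}\Delta v=\mathcal Su+\mathcal Au$, with
\[
\mathcal S=\Delta+\Lambda^2|d\varphi|^2,\qquad\mathcal A=-2\Lambda\nabla_{\nabla\varphi}-\Lambda\Delta\varphi .
\]
Integration by parts and $\Hess\varphi=\varphi(\kappa^2dt^2+\kappa\Hess t)$ give, for large $\kappa$,
\begin{align*}
2\langle\mathcal Su,\mathcal Au\rangle
&=\int4\Lambda^3\Hess\varphi(\nabla\varphi,\nabla\varphi)|u|^2+4\Lambda\Hess\varphi(\nabla u,\nabla u)+O_\kappa(\Lambda)|u||\nabla u|\\
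&\geq\int C^{-1}\Lambda^3\kappa^4\varphi^3|u|^2-C\Lambda\kappa\varphi|\nabla u|^2-C_\kappa\Lambda|u|^2 .
\end{align*}
Pairing $\mathcal Su$ with $\varphi u$ gives
\[
2C\Lambda\kappa\int\varphi|\nabla u|^2\leq\int|\mathcal Su|^2+C'\Lambda^3\kappa^3\varphi^3|u|^2+C_\kappa\Lambda^2|u|^2 .
\]
Here $C$ and $C'$ do not depend on $\kappa$. Fix $\kappa$ large. For all large $\Lambda$, the two inequalities yield
\[
\Lambda^3\|u\|_{L^2}^2+\Lambda\|\nabla u\|_{L^2}^2\leq C\|e^{\Lambda\varphi}\Delta v\|_{L^2}^2 .
\]
A large fixed $\Lambda$ absorbs $P_1^*$, and \eqref{eq:carleman} follows. By duality, $P$ has a linear right inverse on $L^2(O')$ of norm at most $C$.

The volume of $O'$ is unbounded as $\eps\to0$, so we localize. Let $x=(x_1,\dots,x_q)$ be basic functions whose differentials span $Q^*$ over $\overline{O'}$. Choose $\xi\in C_c^\infty(\bbR^q)$ whose integer translates sum to one, and for $\nu\in\bbZ^q$ put
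\[
F_\nu=\xi(x/\eps-\nu)F,\qquad\omega_\nu=(1+|x/\eps-\nu|^2)^q .
\]
Locally, $t$ and $n-1$ of the $x_i$ are coordinates. So the support of $F_\nu$ has $g_\eps$-volume at most $C$, and $\|\omega_\nu F_\nu\|_{L^2}\leq C\|F\|_0$. The operators $\omega_\nu P\omega_\nu^{-1}$ satisfy the hypotheses of the lemma uniformly in $\nu$. Hence there are $v_\nu$, depending linearly on $F$, with
\[
Pv_\nu=F_\nu,\qquad\|\omega_\nu v_\nu\|_{L^2(O')}\leq C\|F\|_0 .
\]
By interior Schauder estimates, the $C^{2,1/2}$ norm of $v_\nu$ on a $g_\eps$-ball of fixed small radius about $p\in O$ is at most $C\omega_\nu(p)^{-1}\|F\|_0$. Since $\sum_\nu\omega_\nu^{-1}\leq C$, we may take $RF=\sum_\nu v_\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
Write $g=g_\eps$. The linearized Ricci operator is \cite[Thm.~1.174]{Bes87}
\[
D\Ric_g\,w=\tfrac12\nabla^*\nabla w+\tfrac12\mathcal R_gw-\Sym\nabla B(w),\qquad B(w)=-\dv_gw+\tfrac12d\tr_gw,
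\]
where $\mathcal R_g$ is algebraic and linear in the curvature. Define a vector field $X_w$ by $T(X_w,\cdot)=-\frac12B(w)$, so that $\calL_{X_w}T=-\Sym\nabla^TB(w)$. Let $u_w=\exp(X_w)$, using a fixed auxiliary Riemannian metric, and consider
\[
\calF(w)=\Ric_{g+w}-u_w^*T-\lambda\eps^3(g+w).
\]
By Proposition~\ref{prop:approximate}, $\|\calF(0)\|_0\leq C\eps^3$. The linearization of $\calF$ at zero is $P-\lambda\eps^3$, where
\[
Pw=\tfrac12\nabla^*\nabla w+\tfrac12\mathcal R_gw+\Sym(\nabla^T-\nabla)B(w).
\]
On passing to scaled coordinates, a Christoffel symbol of $T$ is multiplied by $\eps$ for each lower transverse index and by $\eps^{-1}$ for an upper one. The only symbols that acquire a negative power are the $\Gamma^i_{tt}$, and these vanish because $V$ is geodesic. Hence $\nabla^T-\nabla$ is bounded, and Lemma~\ref{lem:inverse} applies to $P$.

To estimate the nonlinear terms, let $X^a$ be the components of $X_w$ in the \emph{unscaled} coordinates $x^a=(t,y)$, regarded as scalar functions. Since $T^{-1}$ is a fixed tensor,
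\begin{equation}\label{eq:X}
\|X^a\|_1\leq C\eps^{-1}\|w\|_2 .
\end{equation}
Let $\partial_I$ denote the scaled derivatives. The scaled components of $u_w^*T$ are $T_{ab}(u_w)\,\partial_Iu_w^a\,\partial_Ju_w^b$. Each $\partial_Ix^a$ equals $0$, $1$ or $\eps$, so these components are fixed smooth functions of $(x^a,\eps,X^a,\partial_IX^a)$. Their nonlinear part is therefore quadratically small in $\|X^a\|_1$, with uniform constants. The nonlinear part of $\Ric_{g+w}$ is likewise quadratically small in $\|w\|_2$. By \eqref{eq:X}, for $\|w\|_2,\|w'\|_2\leq r\leq\eps^2$,
\[
\|\calF(w)-\calF(w')-P(w-w')\|_0\leq C(\eps^{-2}r+\eps^3)\|w-w'\|_2 .
\]

Fix $\zeta\in C^\infty_c(O)$ equal to one near $K$. For a large constant $C_0$ and all small $\eps$, the map
\[
w\mapsto-R\big(\zeta\,(\calF(w)-Pw)\big)
\]
is thus a contraction of the ball $\|w\|_2\leq C_0\eps^3$ in $C^{2,1/2}(O)$. Its fixed point satisfies $\calF(w)=0$ near $K$. This is a second-order system with smooth coefficients. The principal part of its linearization at $w$ differs by $O(\eps)$ from that of $\frac12\nabla^*\nabla$, so it is strongly elliptic, and $w$ is smooth near $K$ by Schauder theory.

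By \eqref{eq:X}, in unscaled coordinates $X_w=O(\eps^2)$ and its first derivatives are $O(\eps)$. So $u_w$ tends to the identity in $C^1$. Let $\Phi$ be the map of Proposition~\ref{prop:constraint}, chosen close enough to the identity. For small $\eps$, the map $\Phi\circ u_w$ then embeds $K$, and its image contains a neighborhood of $M$. The Ricci tensor is invariant under constant rescaling of the metric. Hence the push-forward of $\eps^3(g+w)$ under $\Phi\circ u_w$ is the required solution for the original tensor $T$.\qed

\section{Geodesic foliations in a conformal class}\label{sec:foliation}

Call a vector field $W$ and a $1$-form $\alpha$ a \emph{Reeb pair} if $\alpha(W)=1$ and $i_Wd\alpha=0$; we do not require $\alpha$ to be contact. By \eqref{eq:geodesic}, Theorem~\ref{thm:foliation} asks for a Reeb pair in which $\alpha$ is proportional to $T(W,\cdot)$. We first achieve proportionality up to a small error, and then remove the error.

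\subsection{Shearing}

\begin{lemma}\label{lem:shear}
Let $Vf>0$ and $\beta(V)=1$ near a compact set $K$. Then $(V,\beta)$ is a uniform limit on $K$ of Reeb pairs defined near $K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, on a neighborhood $\Omega$ of $K$ we can write $\beta=dt+\sum_{j=1}^ra_j\,dx_j$, with $Vt=1$ and with terms as in part (c) of that lemma. Call a $1$-form $\sigma$ on $\Omega$ \emph{approximable} if, on each compact subset, $(V,\sigma)$ is a uniform limit of Reeb pairs defined near that subset. We show by induction on $j$ that
\[
dt+m+\sum_{i\leq j}a_i\,dx_i
\]
is approximable for \emph{every} basic $1$-form $m$. For $j=0$ this form makes a Reeb pair with $V$.

For the inductive step, write $\sigma=dt+m+\sum_{i<j}a_i\,dx_i$, $a=a_j$ and $x=x_j$. Let $y$ be basic with $dx\wedge dy\neq0$ on $\supp a$. Since $\sigma(V)=1$, there is a vector field $Y$ near $\supp a$ with $dx(Y)=\sigma(Y)=0$ and $dy(Y)=1$. By the inductive hypothesis,
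\[
\sigma_N=\sigma+\eta\sin(Nx)\,dy
\]
is approximable for all $\eta,N>0$. Let $\Phi_N$ be the time-one map of
\[
\frac aN\Big(-\frac2\eta\cos(Nx)\,Y+\frac12\sin(2Nx)\,V\Big).
\]
It is defined on any given compact set when $N$ is large, and it preserves $x$. Consequently $\Phi_N(p)$ is the time-$1/N$ flow of a smooth family of vector fields, evaluated at the parameter $\theta=Nx(p)$. For fixed $\eta$ this gives $\Phi_N=\id+O(N^{-1})$ and, in coordinates,
\[
d\Phi_N=\id+a\Big(\frac2\eta\sin(Nx)\,Y+\cos(2Nx)\,V\Big)\otimes dx+O(N^{-1}).
\]
Using $dx(V)=dx(Y)=0$ and $2\sin^2\theta+\cos2\theta=1$, we obtain
\[
\Phi_N^*V=V+O(N^{-1}),\qquad\Phi_N^*\sigma_N=\sigma+a\,dx+\eta\sin(Nx)\,dy+O(N^{-1}).
\]
Pullbacks of Reeb pairs by diffeomorphisms are Reeb pairs. Taking $\eta$ small and then $N$ large shows that $\sigma+a\,dx$ is approximable.
\end{proof}

\subsection{Averaging}
Let $H$ be a function on an open subset of $T^*\Omega$, and write $H'(p)\in T\Omega$ for its fiber derivative at a covector $p$. A $1$-form $\alpha$ is \emph{$H$-stationary} if $i_Wd\alpha=0$ for $W=H'(\alpha)$.

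Suppose that $W\neq0$, and let $E=H(\alpha)$, a function on the base. The graph of $\alpha$ lies in the hypersurface $\{H=E\}$. The characteristic direction of this hypersurface, that is, the kernel of the restriction of the canonical symplectic form $\omega$, is spanned along the graph by a vector $Z$ projecting to $W$. The difference $Z-\alpha_*W$ is vertical, and its $\omega$-pairing with the graph is $-i_Wd\alpha$. Hence $\alpha$ is stationary if and only if its graph is tangent to the characteristic direction.

\begin{lemma}\label{lem:average}
Let $\tau$ and $a$ be smooth functions on $\Omega$. Let $H(p)$, $\bar H(p)$ and $\psi(p,\theta)$ be smooth, with $\psi$ $2\pi$-periodic in $\theta$, and suppose that $d\tau(H')>0$, $d\tau(\bar H')>0$ and
\begin{equation}\label{eq:cell}
H\big(p+\psi(p,\theta)\,d\tau\big)=\bar H(p)+a\cos\theta,\qquad\int_0^{2\pi}\psi(p,\theta)\,d\theta=0 .
\end{equation}
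If $\alpha$ is $\bar H$-stationary near a compact set $K$, then for large $N$ there are $H$-stationary forms $\alpha_N$ near $K$ with
\[
\limsup_{N\to\infty}\,\sup_K|\alpha_N-\alpha|\leq\sup|\psi\,d\tau| .
\]
\end{lemma}

\begin{proof}
Shrink $\Omega$ so that $\alpha$ is stationary on it. Put $E=\bar H(\alpha)$ and
\[
S=\{\bar H=E\},\qquad S_N=\{H=E+a\cos N\tau\}.
\]
Both hypersurfaces are transverse to the fiber direction $d\tau$, so $J_N(p)=p+\psi(p,N\tau)\,d\tau$ is a local diffeomorphism $S\to S_N$. It satisfies
\[
J_N^*\omega=\omega+d\psi\wedge d\tau,
\]
and the derivative of $\psi$ in $\theta$ does not contribute to the right side.

Let $Z$ be the characteristic field of $S$ with $Z\tau=1$. The slices $S\cap\{\tau=\mathrm{const}\}$ are transverse to $Z$, hence symplectic. Let $X(\cdot,\theta)$ be the field tangent to the slices with $i_X\omega=d\psi(\cdot,\theta)$ on each slice. Then the kernel of $J_N^*\omega$ is spanned by
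\[
Z_N=Z+X(\cdot,N\tau),
\]
and $X$ has mean zero in $\theta$. The averaging theorem \cite[Ch.~2]{SVM07} says that, for such a smooth periodic perturbation, solutions converge to those of the unperturbed equation as $N\to\infty$, uniformly on compact time intervals and compact sets of initial data. The variational equation along the slices has the same form, since it involves no derivative in $\tau$. Hence the flow of $Z_N$ converges to that of $Z$ together with its first derivatives along the slices. We call this \emph{slicewise $C^1$ convergence}.

Let $W$ be $\bar H'(\alpha)$ normalized by $W\tau=1$, so that $\alpha:\Omega\to S$ carries $W$ to $Z$. Apply Lemma~\ref{lem:tubes} to $W$, with $f=\tau$. Starting from $F_0=\alpha$, we construct maps $F_j:\Omega_j\to S$ that preserve $\tau$, depend on $N$, and converge to $\alpha$ in the slicewise $C^1$ sense. On $U_j$, let $G(\phi_\sigma y)$ be the image of $F_{j-1}(y)$, $y\in D_j$, under the time-$\sigma$ flow of $Z_N$. Then $G\to\alpha$ slicewise in $C^1$. Using the exponential maps of the slices for a fixed metric on $S$, put
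\[
F_j=\exp_{F_{j-1}}\big(\chi_j\exp_{F_{j-1}}^{-1}G\big)
\]
on $U_j$, and $F_j=F_{j-1}$ elsewhere. Where $\chi_j=1$, the map $F_j$ carries $W$ to $Z_N$. On an orbit segment of $U_j$ along which $F_{j-1}$ already does so, we have $G=F_{j-1}=F_j$. Thus $F=F_r$ carries $W$ to $Z_N$ on a fixed neighborhood of $K$.

Let $\pi$ be the projection to the base. The map $\pi\circ F$ preserves $\tau$ and converges to the identity slicewise in $C^1$. For large $N$ it is therefore a diffeomorphism between neighborhoods of $K$. The graph of
\[
\alpha_N=J_N\circ F\circ(\pi\circ F)^{-1}
\]
lies in $S_N$ and is tangent to its characteristic direction. So $\alpha_N$ is $H$-stationary, and the estimate follows from the definition of $J_N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:foliation}}
Extend $T$ and $V$ so that the hypotheses hold near a compact neighborhood $K$ of $M$. Put
\[
s=T(V,V),\qquad\beta=sT(V,\cdot),\qquad H_0(p)=\tfrac s2T^{-1}(p,p),
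\]
so that $\beta(V)=1$, $H_0(\beta)=\frac12$ and $H_0'(\beta)=V$. It suffices to find an $H_0$-stationary form $\alpha_0$ near $M$ that is uniformly close to $\beta$. Indeed, $c=2H_0(\alpha_0)$ and $V'=c^{-1}H_0'(\alpha_0)$ then satisfy
\[
cT(V',\cdot)=s\alpha_0,\qquad cT(V',V')=s,\qquad i_{V'}d\alpha_0=0,
\]
and \eqref{eq:geodesic} applies to $cT$.

\textbf{Choice of phases.} For a function $\tau$ with $V\tau=1$, put
\[
w(\tau)=-H_0(d\tau)\,H_0'(d\tau)\bmod V,
\]
a section of $Q$. By Lemma~\ref{lem:basic}, the differential of such a function at a given point can be any covector taking the value one on $V$. Take the covectors $\beta\pm e_i$, where $(e_i)$ is a basis of $Q^*$ consisting of short covectors. At that point the corresponding vectors $w(\tau)$ are positive multiples of $\mp sT^{-1}e_i\bmod V$. Their nonnegative combinations fill $Q$, because $T^{-1}Q^*=V^\perp$ is complementary to $V$. This property is open, and it persists when more vectors are added.

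By compactness there are $\tau_1,\dots,\tau_r$ with $V\tau_j=1$ such that the nonnegative combinations of $w_j=w(\tau_j)$ fill $Q$ at every point of $K$. The bundle map $b\mapsto\sum b_jw_j$ from $\bbR^r$ to $Q$ is onto; let $\Lambda$ be a right inverse. Its kernel meets the open positive orthant at each point. By a partition of unity, the kernel has a smooth section $b^0$ with all $b_j^0>0$.

\textbf{The averaged Hamiltonians.} For small $a=(a_1,\dots,a_r)\in\bbR^r$, define $H_j(p;a)$ and $\psi_j$ recursively by solving \eqref{eq:cell} with
\[
(H,\bar H,\tau,a)\quad\text{replaced by}\quad(H_{j-1},H_j,\tau_j,a_j).
\]
Since $d\tau_j(H_0'(\beta))=1$, the implicit function theorem solves the first equation in \eqref{eq:cell} for $\psi$, and then the second for $\bar H$. The solutions are smooth on a fixed neighborhood of the graph of $\beta$ over $K$, with $\psi_j=O(|a|)$ and $d\tau_i(H_j')>0$ for all $i,j$.

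The substitution $\theta\mapsto\theta+\pi$ shows that $H_r$ is even in each $a_j$. If only $a_j$ is nonzero, \eqref{eq:cell} reads
\[
d\tau_j(H_0'(p))\,\psi_j+H_0(d\tau_j)\,\psi_j^2=H_r-H_0+a_j\cos\theta .
\]
Thus $\psi_j=a_j\cos\theta/d\tau_j(H_0'(p))+O(a_j^2)$. Taking the mean in $\theta$, we find for general $a$ that
\[
H_r(p;a)=H_0(p)+\sum_j\frac{a_j^2\,H_0(d\tau_j)}{2\,d\tau_j(H_0'(p))^2}+O(|a|^4).
\]
Differentiating in $p$ gives
\begin{equation}\label{eq:steer}
H_r'(\beta;a)\bmod V=\sum_ja_j^2w_j+O(|a|^4).
\end{equation}

\textbf{Choice of amplitudes.} For $\eta>0$ and $z\in Q$ near zero, let $a_j=\sqrt{\eta\,(b^0+\Lambda z)_j}$. Given a vector $W$ and a covector $\alpha$ at a point of $K$, consider the equation for $z$
\begin{equation}\label{eq:align}
\eta^{-1}H_r'(\alpha;a)=0\bmod W .
\end{equation}
For $(W,\alpha)=(V,\beta)$, the left side is $z+O(\eta)$ by \eqref{eq:steer}, in $C^1$ with respect to $z$ and uniformly on $K$. Fix $\eta$ small. Then \eqref{eq:align} has a unique small solution, which is nondegenerate. By the implicit function theorem the same holds for all $(W,\alpha)$ in a uniform neighborhood of $(V,\beta)$, and the solution depends smoothly on the point, on $W$ and on $\alpha$.

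By Lemma~\ref{lem:shear}, this neighborhood contains a Reeb pair $(W,\alpha)$ with $|\alpha-\beta|\leq\sqrt\eta$. Solving \eqref{eq:align} pointwise gives smooth functions $a_j=O(\sqrt\eta)$ on $K$, which we substitute into the $H_j$ and $\psi_j$. The identities \eqref{eq:cell} are fiberwise, so they remain valid. By \eqref{eq:align}, $\alpha$ is now $H_r$-stationary. Applying Lemma~\ref{lem:average} for $j=r,r-1,\dots,1$, we obtain $H_{j-1}$-stationary forms $\alpha_{j-1}$ near $M$. Each step moves the form by $O(\sqrt\eta)$, so all these forms stay in the domain of the Hamiltonians, and $\alpha_0=\beta+O(\sqrt\eta)$. Since $\eta$ is arbitrarily small, the proof is complete.\qed

\section{Proofs of the remaining results in Section~\ref{sec:results}}\label{sec:proofs}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
Proposition~\ref{prop:admissible} provides an admissible field $V$, with $Vf>0$, say. Normalize it so that $T(V,V)=\pm1$. Take $c$ and $V'$ from Theorem~\ref{thm:foliation}, with $|c-1|<\min(\delta,1)$ and $V'f>0$ on $M$. Then
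\[
TM/\bbR V'\cong\ker df\cong TM/\bbR V,
\]
so $V'$ is admissible for $cT$. Apply Theorem~\ref{thm:exact} to $cT$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
A continuous semidefinite tensor is a uniform limit of smooth definite ones, and Theorem~\ref{thm:conformal} applies to these with $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
In each case $M$ lies in a contractible open set on which the distance $d$ from some point $p$ is smooth. In (1), take $p$ just outside $M$ in a slightly larger simple manifold \cite[Ch.~3]{PSU23}. In (2), take $p$ outside a large ball containing $M$. In (3), the complement of the cut locus and the segment is diffeomorphic, in polar coordinates, to $(S^{n-1}\setminus\{\mathrm{pt}\})\times(0,1)$. The field $|\kappa|^{-1/2}\nabla^hd$ is a nontrapping unit geodesic field of $\kappa h$, and $Q$ is trivial. So Theorem~\ref{thm:exact} applies.
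\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that a nonzero constant multiple of $T$ equals $\Ric_g$. The contracted Bianchi identity then gives $\tr_g\calL_XT=2\dv_g(T(X,\cdot))$ for every vector field $X$. Hence
\begin{equation}\label{eq:bianchi}
\int_\Sigma\tr_g\calL_XT\,d\mathrm{Vol}_g=0
\end{equation}
whenever $\Sigma$ is a compact domain and $X$ vanishes on $\partial\Sigma$.

On $S^1\times\bbR^{n-1}$, with coordinates $(\theta,x)$, consider the coframe
\[
\omega_i=dx_i+x_i\,d\theta\quad(1\leq i\leq n-1),\qquad\omega_0=d\theta-\sum_ix_i\omega_i,
\]
and put
\[
T=\omega_0^2-\sum_i\omega_i^2,\qquad X=(1-|x|^2)\Big(\partial_\theta-\sum_ix_i\partial_{x_i}\Big).
\]
Cartan's formula gives $\calL_X\omega_0=2|x|^2\omega_0$ and $\calL_X\omega_i=-(1-|x|^2)\omega_i$. Thus
\[
\calL_XT=4|x|^2\omega_0^2+2(1-|x|^2)\sum_i\omega_i^2,
\]
which is positive definite for $0<|x|<1$. So \eqref{eq:bianchi} fails on $\Sigma=\{|x|\leq1\}$ for every Riemannian metric $g$.

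It remains to extend $T$ to a ball. Embed $\{|x|\leq3\}$ in the interior of the ball. In Cartesian coordinates, $T$ is a map from this solid torus to the space of forms of signature $(1,n-1)$, which is homotopy equivalent to $\bbR P^{n-1}$. The positive vector field $\partial_\theta-\sum x_i\partial_{x_i}$ lifts this map to $S^{n-1}$. Since $n\geq3$, the map is null-homotopic. Using a smooth null-homotopy on $\{2\leq|x|\leq3\}$, we extend $T|_\Sigma$ to a nondegenerate tensor that is constant outside the solid torus.
\end{proof}

\end{document}
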